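\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of the Fan--Lin theorem on books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_{k,n}$ be the $n$-vertex book with spine $K_k$. Extending a Ramsey goodness theorem of Fox, He and Wigderson, Fan and Lin (2022) proved that
$$r(K_p(1,a_2,\dots,a_p),B_{k,n})\le (p-1)(n-1)+k(p-1)(a_2-1)+1$$
when $a_2\le\dots\le a_{p-1}$ are bounded and the largest part has size $a_p\le\delta n$, with equality if $a_2$ divides $n-1-k$. Their proof goes through a stability-supersaturation lemma, a theorem of Andr\'asfai--Erd\H{o}s--S\'os type and a case analysis of exceptional vertices.

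We give a self-contained proof that needs none of these. It uses only the pigeonhole principle and averaging, and the exact bound comes from one double count. The constant $1/\delta$ is explicit and double-exponential. The same lemmas yield, in a few more lines, the companion theorem of Fan and Lin on parts of logarithmic size.
\end{abstract}

\section{Introduction}

The Ramsey number $r(H_1,H_2)$ is the least $N$ for which no graph $G$ on $N$ vertices is $H_1$-free and has an $H_2$-free complement $\overline G$. Chv\'atal \cite{c} showed that $r(K_p,T)=(p-1)(n-1)+1$ for every $n$-vertex tree $T$. More generally, let $s(H_1)$ be the least possible size of a color class when $H_1$ is properly colored with $\chi(H_1)$ colors. By a construction of Burr \cite{bur}, every connected graph $H_2$ on $n\ge s(H_1)$ vertices satisfies
$$r(H_1,H_2)\ge(\chi(H_1)-1)(n-1)+s(H_1).$$
Following Burr and Erd\H{o}s \cite{be}, $H_2$ is called {\em $H_1$-good} when this bound is attained.

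The book $B_{k,n}$ is obtained by joining a clique $K_k$, its spine, to $n-k$ further vertices. We write $K_p(a_1,\dots,a_p)$ for the complete $p$-partite graph with part sizes $a_1,\dots,a_p$, and $K_p(a)$ when all the sizes equal $a$. Nikiforov and Rousseau \cite{nr,nr09} proved with the regularity lemma that large books are $K_p$-good, among many other goodness results. Fox, He and Wigderson \cite{fox} found an approach without regularity, and showed that $B_{k,n}$ is $K_p(1,1,a_3,\dots,a_p)$-good even when the last part has size $\delta n$. Goodness fails once $a_2\ge2$. The following theorem, which also strengthens a result of Lin and Liu \cite{lin} on fixed multipartite graphs, measures by how much.

\begin{theorem}[Fan and Lin \cite{fl}]\label{main}
Given $k,p,t\ge2$, there is $\delta>0$ with the following property. If $1=a_1\le a_2\le\dots\le a_p$ are integers with $a_{p-1}\le t$ and $a_p\le\delta n$, then
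$$r(K_p(a_1,\dots,a_p),B_{k,n})\le (p-1)(n-1)+k(p-1)(a_2-1)+1,$$
with equality whenever $a_2$ divides $n-1-k$.
\end{theorem}

The proof in \cite{fl} follows the plan of \cite{fox} and has three stages. First, an induced complete $(p-1)$-partite subgraph is used to show that almost all vertices have large degree. Second, these vertices are split into $p-1$ classes of bounded internal degree, in the manner of Andr\'asfai, Erd\H{o}s and S\'os \cite{aes}. This stage needs a counting lemma of Erd\H{o}s \cite{e64} and the stability-supersaturation lemma of \cite{fox}, which in turn rests on a removal lemma of Fox and Wigderson \cite{fw} and on F\"uredi's stability theorem \cite{fur}. Third, the remaining vertices are sorted into two types, and a book is found in each of two cases.

The same three stages appear in the recent proof by Huang, Lin and Niu \cite{hln} of an extension to generalized books. Chung and Lin \cite{cl} also use stability-supersaturation to treat $k=1$. Liu and Li \cite{ll} gave a short regularity-free proof of a goodness theorem that covers the case where $a_2=1$ and $a_p$ is fixed.

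In this paper we give a short proof of Theorem \ref{main} that quotes no other result, and obtain $\delta=2^{-(kpt)^{9kp}}$. We keep the ideas of the first stage, which are due to Fox, He and Wigderson, and add two observations. One is that the second stage can be dropped: classifying the vertices by how they attach to the induced multipartite subgraph already gives $p-1$ sparse, nearly equal classes. The other replaces the third stage. If we pack $m$ disjoint independent $k$-sets of high-degree vertices into each class, then {\em every} vertex of the graph has no neighbor in at least $m-a_2+1$ of these sets. Summing over the vertices gives the theorem.

The same preliminary lemmas also give the second theorem of \cite{fl}.

\begin{theorem}[Fan and Lin \cite{fl}]\label{main-2}
Given $k,a\ge1$ and $p\ge2$, there is $\delta>0$ such that, if $n$ is large and $a\le b\le\delta\ln n$, then
$$r(K_p(1,a,b,\dots,b),B_{k,n})\le (p-1)(n-1)+k(p-1)(a-1)+1,$$
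with equality whenever $a$ divides $n-1-k$.
\end{theorem}

Section \ref{low} disposes of the lower bound and of the case $p=2$. Section \ref{pre} contains three short lemmas. Theorem \ref{main} is proved in Section \ref{pf-1} and Theorem \ref{main-2} in Section \ref{pf-2}. We close with some remarks in Section \ref{clu}.

\section{The lower bound and the case $p=2$}\label{low}

Throughout the paper, $H$ is the multipartite graph in the theorem under discussion, $a$ is the size of its second part, and
$$q=p-1,\qquad N=q(n-1)+kq(a-1)+1.$$
Both theorems assert that $r(H,B_{k,n})\le N$, and in both we may assume $n>k$.

In a graph $G=(V,E)$, let $d_X(v)$ be the number of neighbors of $v$ in $X$. A vertex counts as a non-neighbor of itself. We say that $v$ {\em misses} a set $K$ if $d_K(v)=0$; in particular, an independent set is missed by its own vertices. Thus $\overline G$ is $B_{k,n}$-free if and only if
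\begin{equation}\label{book}
\text{every independent $k$-set of $G$ is missed by at most $n-1$ vertices.}
\end{equation}

\medskip
1. For the lower bound we use the construction in \cite{fl}. Suppose that $a$ divides $n-1-k$. Let $F$ be a disjoint union of copies of $K_a$ with $n-1+k(a-1)$ vertices in total, and let $G$ be the join of $q$ copies of $F$. Then $G$ has $N-1$ vertices. An independent $k$-set lies in one copy of $F$ and is missed by exactly $n-1$ vertices, so (\ref{book}) holds.

If $G$ contained $H$, it would contain $K_p(1,a,\dots,a)$, and some $a+1$ of the $qa+1$ vertices of this subgraph would lie in one copy of $F$. These vertices cannot all belong to the same part, so they span a connected subgraph. But the components of $F$ have only $a$ vertices. Hence $G$ is $H$-free, and $r(H,B_{k,n})\ge N$.

\medskip
2. For the upper bound when $p=2$, let $G$ be a $K_{1,a}$-free graph on $N=n+k(a-1)\ge ka$ vertices. All degrees are at most $a-1$, so an independent $k$-set can be chosen greedily. It is missed by at least $N-k(a-1)=n$ vertices, and (\ref{book}) fails.

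\medskip
It remains to prove the upper bounds for $q\ge2$.

\section{Preliminaries}\label{pre}

In this section $q\ge2$, the numbers $t,b$ are positive integers, and $1/\eps$ is an integer with $1/\eps\ge2kq$. Put
$$L=\eps^{-2k-2},\qquad x_j=tL^{q+1-j}\quad(1\le j\le q+1),$$
and assume that
\begin{equation}\label{large}
n\ge 2^{4qx_1}b.
\end{equation}
Since $N\ge n$ and $L\le 2^{qx_1}$, we have $\eps N\ge N/L\ge2^{3qx_1}b$. We fix a $K_p(1,t,\dots,t,b)$-free graph $G=(V,E)$ on $N$ vertices that satisfies (\ref{book}).

\subsection{Independent sets}

The first lemma combines the pigeonhole principle with the argument of Erd\H{o}s and Szekeres \cite{esz}.

\begin{lemma}\label{ramsey}
Let $X,Y\subseteq V$ with $|X|\le qx_1$ and $|Y|\ge N/L$. Then there is a set $Y'\subseteq Y$ of at least $b$ vertices, all with the same neighborhood in $X$, that contains an independent $x_1$-set.
\end{lemma}
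\begin{proof}
Every graph on at least $2^{h+x}b$ vertices has an independent $x$-set or an $h$-clique with $b$ common neighbors. Indeed, this is trivial if $h=0$ or $x=0$. Otherwise any vertex is adjacent to $2^{h+x-1}b$ of the other vertices or non-adjacent to that many, and we apply induction to those.

By the pigeonhole principle, some $Y'\subseteq Y$ of size at least $2^{2qx_1}b\ge2^{qt+x_1}b$ consists of vertices with the same neighborhood in $X$. A $qt$-clique with $b$ common neighbors would give a $K_p(1,t,\dots,t,b)$, so $Y'$ contains an independent $x_1$-set.
\end{proof}

For an independent set $X$, let $w_X(v)$ be the probability that $v$ misses a uniformly random $k$-subset of $X$.

\begin{lemma}\label{weight}
If $X$ is independent and $|X|\ge L$, then

\medskip
(i) $\sum_{v\in V}w_X(v)\le n-1$;

(ii) $w_X(v)\ge1-kd_X(v)/|X|$ for every $v\in V$;

(iii) $w_X(v)\ge\eps^{2k}$ if $v$ has at least $\eps|X|$ non-neighbors in $X$.
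\end{lemma}
\begin{proof}
Averaging (\ref{book}) gives (i), and (ii) is the union bound. For (iii), draw the $k$ vertices one at a time. Each is a non-neighbor of $v$ with conditional probability at least $\eps-k/L\ge\eps^2$.
\end{proof}

\subsection{An induced multipartite subgraph}

The next lemma is a form of the greedy embedding of Fox, He and Wigderson \cite[Section 2]{fox}.

\begin{lemma}\label{embed}
For every $S\subseteq V$ with $|S|\ge N/L$, there is an induced $K_q(tL)$ in $G$, with parts $V_1\subseteq S,V_2,\dots,V_q$, such that the set $Z$ of vertices with at least $t$ neighbors in every part satisfies $|Z|<N/L$.
\end{lemma}
\begin{proof}
Take the largest $j\le q$ for which $G$ has an induced $K_j(x_j)$ with parts $V_1\subseteq S,V_2,\dots,V_j$. Lemma \ref{ramsey} shows that $j=1$ is possible. Let $Z$ be the set of vertices with at least $x_{j+1}$ neighbors in every part.

Suppose that $|Z|\ge N/L$. Lemma \ref{ramsey}, with $X=V_1\cup\dots\cup V_j$ and $Y=Z$, gives a set $Y'$ completely joined to an $x_{j+1}$-subset of each $V_i$. If $j<q$, these subsets and an independent $x_{j+1}$-set in $Y'$ contradict the maximality of $j$. If $j=q$, these subsets and $b$ vertices of $Y'$ form a $K_p(t,\dots,t,b)$, which is also impossible. So $|Z|<N/L$.

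By Lemma \ref{weight} (ii), each $v\notin Z$ has $w_{V_i}(v)\ge1-k/L$ for some $i\le j$. As $L\ge q(k+1)$, Lemma \ref{weight} (i) yields
$$j(n-1)\ge\Big(1-\frac kL\Big)\Big(1-\frac1L\Big)N\ge\Big(1-\frac1q\Big)N>(q-1)(n-1).$$
Therefore $j=q$. Since $x_q=tL$ and $x_{q+1}=t$, the lemma follows.
\end{proof}

Such a subgraph determines a partition $V=U_0\sqcup U_1\sqcup\dots\sqcup U_q$. For $1\le i\le q$, let $U_i$ consist of the vertices with
\begin{center}
fewer than $t$ neighbors in $V_i$, and fewer than $\eps|V_j|$ non-neighbors in each $V_j$, $j\ne i$.
\end{center}
These sets are disjoint because $t+\eps tL\le tL$. Let $U_0$ be the set of remaining vertices.

Put $w(v)=\sum_{i=1}^qw_{V_i}(v)$. A vertex outside $Z$ has fewer than $t$ neighbors in some part. If it lies in $U_0$, it also has at least $\eps|V_j|$ non-neighbors in another part $V_j$. So Lemma \ref{weight} gives
\begin{equation}\label{w}
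\sum_{v\in V}w(v)\le q(n-1),\qquad
w(v)\ge\begin{cases}1-k/L&\text{if }v\notin Z,\\ 1-k/L+\eps^{2k}&\text{if }v\in U_0\setminus Z.\end{cases}
\end{equation}

\section{Proof of Theorem \ref{main}}\label{pf-1}

Let $q\ge2$, and set
$$b=a_p,\qquad \eps=\frac1{16kq^3t},\qquad \delta=2^{-(kpt)^{9kp}}.$$
Since $1/\eps\le(kpt)^3$ and $2k+2\le3k$, we have $4qx_1=4qtL^q\le(kpt)^{2+9kq}\le(kpt)^{9kp}$. Thus $b\le\delta n$ implies (\ref{large}). Suppose for a contradiction that some $H$-free graph $G$ on $N$ vertices satisfies (\ref{book}). As $H\subseteq K_p(1,t,\dots,t,b)$, Section \ref{pre} applies to $G$.

\begin{claim}\label{parts}
Let $S\subseteq V$ with $|S|\ge\eps N$, and let $U_0,\dots,U_q$ be the partition obtained from Lemma \ref{embed}. Then for $1\le i\le q$,

\medskip
(i) $|U_0|\le\eps N$ and $(\frac1q-q\eps)N\le|U_i|\le(\frac1q+\eps)N$;

(ii) every vertex of $U_i$ has fewer than $\eps N$ neighbors in $U_i$;

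(iii) some vertex of $S$ has at most $(\frac1q+3\eps)N$ non-neighbors in $G$.
\end{claim}
\begin{proof}
(i) From (\ref{w}) we get $N>(1-\frac{k+1}L)N+\eps^{2k}|U_0\setminus Z|$. Hence $|U_0|\le(k+1)\eps^2N+N/L\le\eps N$. Lemma \ref{weight} (i) and (ii), applied to $V_i$, give $(1-k/L)|U_i|\le n-1<N/q$, so $|U_i|\le N/q+kN/L\le(\frac1q+\eps)N$. The lower bound on $|U_i|$ follows by subtracting the sizes of the other classes from $N$.

(ii) Suppose that $u\in U_i$ has at least $\eps N$ neighbors in $U_i$. By Lemma \ref{ramsey}, some $b$ of them have the same neighborhood in $V_1\cup\dots\cup V_q$. These $b$ vertices and $u$ have at least $(1-2\eps)tL\ge t$ common neighbors in each of the $p-2$ parts $V_j$ with $j\ne i$. This gives a $K_p(1,t,\dots,t,b)$, a contradiction.

(iii) Each vertex outside $U_0\cup U_1$ has fewer than $\eps|V_1|$ non-neighbors in $V_1$. By averaging, some vertex of $V_1\subseteq S$ has at most $\eps N$ non-neighbors outside $U_0\cup U_1$. Now use (i).
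\end{proof}

Call a vertex {\em bad} if it has more than $(\frac1q+3\eps)N$ non-neighbors. There are fewer than $\eps N$ bad vertices, since otherwise we could take them as $S$ and contradict (iii). (This use of $S$ comes from \cite{fox}.)

From now on, fix the partition obtained with $S=V$. By (i) and (ii), each vertex of $U_i$ has at least $(\frac1q-(q+1)\eps)N$ non-neighbors inside $U_i$. Since $q+4\le3q$, it follows that for $1\le i\le q$,
\begin{equation}\label{cross}
\text{a vertex of $U_i$ that is not bad has at most $3q\eps N$ non-neighbors outside $U_i$.}
\end{equation}

Discard the bad vertices from $U_i$. Then use Lemma \ref{ramsey} to remove independent $k$-sets one after another until fewer than $\eps N$ vertices are left. The sets removed cover at least $(\frac1q-(q+2)\eps)N\ge(1-2q^2\eps)N/q$ vertices, so there are at least $m=\lceil(1-2q^2\eps)N/(kq)\rceil$ of them. Keep exactly $m$, call them {\em blocks}, and let $T_i$ be their union. We now have $qm$ disjoint blocks, and
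\begin{equation}\label{m}
\frac Nm\le kq(1+4q^2\eps)=kq+\frac1{4t}.
\end{equation}

The following claim takes the place of the dichotomy for low-degree vertices in \cite[Section 4]{fl}, and uses the same kind of greedy embedding.

\begin{claim}\label{blocks}
Every vertex of $G$ misses at least $m-a+1$ blocks.
\end{claim}
\begin{proof}
Suppose that $v$ misses at most $m-a$ blocks. Relabel the classes so that $d_{T_1}(v)\le d_{T_i}(v)$ for all $i$. Since $T_1$ consists of $m$ blocks, $d_{T_1}(v)\ge a$. For $i\ge2$ the set $T_1\cup T_i$ consists of $2m$ blocks, so it contains at least $m$ neighbors of $v$. Hence, by (\ref{m}),
$$d_{T_i}(v)\ge \frac m2\ge \frac N{4kq}=4q^2t\eps N.$$

Choose $a_2=a$ neighbors of $v$ in $T_1$. Then, for $i=2,\dots,q$ in turn, choose $a_{i+1}$ neighbors of $v$ in $T_i$ that are adjacent to all the vertices chosen from $T_1,\dots,T_{i-1}$. There are at most $qt$ such earlier vertices, so by (\ref{cross}) the number of candidates is at least
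$$4q^2t\eps N-qt\cdot3q\eps N\ge\eps N\ge b\ge a_{i+1}.$$
The chosen vertices and $v$ form a copy of $H$, a contradiction.
\end{proof}

Finally, count the pairs $(v,K)$ in which the vertex $v$ misses the block $K$. Claim \ref{blocks} and (\ref{book}) give
$$N(m-a+1)\le qm(n-1).$$
Dividing by $m$, and using (\ref{m}) and $a\le t$, we obtain
$$N\le q(n-1)+(a-1)\frac Nm<q(n-1)+kq(a-1)+1=N.$$
This contradiction proves Theorem \ref{main}.\hfill$\Box$

\section{Proof of Theorem \ref{main-2}}\label{pf-2}

Here the parts $V_i$ can be made larger than every part of $H$, so no blocks are needed. Let $q\ge2$, and set $t=b$, $\eps=1/(2kqa)$ and $\delta=1/(5qL^q)$. Note that $L$ does not depend on $b$. The condition $b\le\delta\ln n$ says that $n\ge e^{5qx_1}$, which implies (\ref{large}). Suppose that some $H$-free graph $G$ on $N$ vertices satisfies (\ref{book}). As $H\subseteq K_p(1,b,\dots,b)$, we may apply Lemma \ref{embed} with $S=V$.

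A vertex of $Z$ would give a $K_p(1,b,\dots,b)$, so $Z$ is empty. Since $\eps^{2k}\ge k/L$, (\ref{w}) shows that $w(v)\ge1$ for all $v\in U_0$.

Next, each $u\in V_i$ has at most $a-1$ neighbors in $U_i$. Indeed, $a$ such neighbors would have at least $(1-a\eps)bL\ge b$ common neighbors in each $V_j$ with $j\ne i$, all adjacent to $u$, and we would obtain a copy of $H$. By Lemma \ref{weight} (ii),
$$\sum_{v\in U_i}w(v)\ge|U_i|-\frac k{|V_i|}\sum_{u\in V_i}d_{U_i}(u)\ge|U_i|-k(a-1).$$
Summing over all the classes gives $\sum_{v\in V}w(v)\ge N-kq(a-1)>q(n-1)$, contrary to (\ref{w}).\hfill$\Box$

\section{Concluding remarks}\label{clu}

For $p\ge3$, the hypothesis $a_1=1$ is essential at two points of Section \ref{pf-1}, namely Claim \ref{parts} (ii) and Claim \ref{blocks}. In each of them a single vertex serves as the first part of $H$. The argument therefore does not settle the case $a_1\ge2$. Nor does it determine the Ramsey number when $a_2$ does not divide $n-1-k$.

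The double-exponential size of $1/\delta$ comes only from applying Lemma \ref{ramsey} to sets of size $x_1=tL^q$. It would be interesting to know whether a single exponential suffices.

\end{document}
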